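\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{{\,\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\wto}{\rightharpoonup}

\title{Critical mass and spontaneous polarisation in a two-dimensional\\ non local model of active transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

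\begin{document}
\maketitle

\begin{abstract}
We study the two-dimensional active transport model of cell polarisation, in which markers attach to the membrane, detach from it, and generate a drift while they are bound. Calvez, Hawkins, Meunier and Voituriez asked whether models of this kind really produce polarisation, and whether their two drifts can be told apart beyond linear analysis. We answer both questions for this model. With the transversal drift, all solutions are bounded. With the potential drift, the critical mass is $2\pi$, whatever the exchange rates. Below it all solutions are bounded. For $M>2\pi$, $M\notin2\pi\N$, an open set of solutions concentrates on the membrane exponentially fast, and if $M<3\pi$ their whole mass converges to a single Dirac mass. When detachment is slow we classify all solutions: each one either polarises or converges to the homogeneous state, and above the critical mass polarisation holds for an open dense set of data. No symmetry or monotonicity is assumed.
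\end{abstract}

\section{Introduction}

A cell is polarised when some of its regulatory proteins, called markers, have gathered on a small part of its membrane. Some cells reach this state in a uniform environment. Hawkins, B\'enichou, Piel and Voituriez \cite{HBPV} explained this by a feedback loop: markers bound to the membrane organise the cytoskeleton, which in turn carries free markers to the membrane. They compared a \emph{transversal} drift, modelling microtubules, with a \emph{potential} drift, modelling actin. Linear stability analysis led them to predict that only the second one breaks the symmetry.

The nonlinear analysis was undertaken by Calvez, Hawkins, Meunier and Voituriez \cite{CHMV}. They described the one-dimensional dynamics. In higher dimension they obtained global existence for small data, and conditional blow-up, for a simplified model without bound markers. That blow-up occurs for both drifts, and it need not select a location on the membrane. Their paper ends with what they call the main question, namely whether these models describe polarisation, and with the problem of separating the two drifts at the nonlinear level.

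The one-dimensional theory was refined in \cite{LMM}, and a sharp mass threshold for a related model with a spatially constant drift was found in \cite{MS}. For the two-dimensional model with exchange at the membrane, \cite{CMMV} gave simulations and a heuristic in favour of polarisation. Anguige and R\"oger \cite{AR} proved global existence for small data in a three-dimensional version. They pointed out the two obstacles to going further: no Lyapunov functional is apparent, and moment methods are hard to apply. To our knowledge, polarisation has not been proved for any solution of the model with exchange.

We work in the geometry of \cite{HBPV}. The cytoplasm is $\Omega=\T\times(0,+\infty)$, where $\T=\R/2\pi\mathbb Z$ and $x=(y,z)$. The membrane $\Gamma=\{z=0\}$ is identified with $\T$. The densities $n(t,x)$ of free markers and $\mu(t,y)$ of bound markers satisfy
\begin{equation}\label{model}
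\left\{\begin{array}{ll}
\partial_tn=\Delta n-\nabla\cdot(n\bu)&\mbox{in }\Omega\,,\smallskip\\
\partial_t\mu=an-b\mu\,,\qquad \partial_zn+\mu n=\partial_t\mu&\mbox{on }\Gamma\,,
\end{array}\right.
\end{equation}
where $a,b>0$ are the attachment and detachment rates. As in \cite{CMMV}, bound markers do not diffuse. The two drifts are
\begin{align}
\bu&=-\mu(t,y)\,\mathbf e_z&&\mbox{(transversal case)},\label{u1}\\
\bu&=\nabla c\,,\quad c=G*\mu\,,\quad G(y,z)=-\frac1{2\pi}\log(2\cosh z-2\cos y)&&\mbox{(potential case)}.\label{u2}
\end{align}
The convolution is in $y$, so that $\Delta c=0$ in $\Omega$ and $-\partial_zc=\mu$ on $\Gamma$. For data independent of $y$, both cases reduce to the model of \cite[Section 4]{CHMV}. We set
\[ M=\int_\Omega n\D x+\int_\Gamma\mu\D y\,,\qquad m(t)=\int_\Gamma\mu\D y\,,\qquad\delta=\frac ba\,.\]
The mass $M>0$ is conserved. Let $\X$ be the Banach space of pairs $(n,\mu)$ with $e^{Mz/3\pi}n\in\mathcal C_0(\overline\Omega)$ and $\mu\in\mathcal C^{1/2}(\T)$. Initial data are taken in the convex set $\X_M$ of non-negative elements of $\X$ with mass $M$.

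\begin{definition}
A global solution is \emph{bounded} if $n$ and $\mu$ are bounded uniformly in space and time. It \emph{polarises} if there are $\kappa>0$ and points $y(t)\in\T$ such that
\begin{equation}\label{pol}
\liminf_{t\to+\infty}\int_{|y-y(t)|<e^{-\kappa t}}\mu(t,y)\D y\geq2\pi\,.
\end{equation}
\end{definition}

\subsection{The transversal case}

\begin{theorem}[No concentration]\label{th:trans}
For all $a,b,M>0$, every solution of \eqref{model}, \eqref{u1} is global and bounded.
\end{theorem}

\subsection{The potential case}

The next three theorems concern \eqref{model}, \eqref{u2}. The first two hold for all rates $a,b>0$.

\begin{theorem}[Critical mass]\label{th:crit}
Every solution is global, and $\|\mu(t)\|_{L^2}$ grows at most exponentially.
\begin{itemize}
\item[(i)] If $M<2\pi$, every solution is bounded.
\item[(ii)] If $M>2\pi$ and $M\notin2\pi\N$, the data whose solution polarises form a non-empty open subset of $\X_M$. For every $K$ there is $L$ such that this set contains all data with
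\[ n_0\leq Ke^{-Mz/3\pi}\,,\qquad\int_\Gamma\mu_0\Big(\log\mu_0-\frac12G*\mu_0\Big)\D y\leq-L\,.\]
\end{itemize}
\end{theorem}

Let $\mathcal P_M$ be the set of measures $\sum_jm_j\delta_{y_j}$ on $\T$ with $m_j\geq\pi$ and $\sum_jm_j=M$. We fix a distance that induces weak convergence on the measures of mass at most $M$.

\begin{theorem}[Formation of poles]\label{th:poles}
Assume that $M>2\pi$, $M\notin2\pi\N$, and that the solution polarises.
\begin{itemize}
\item[(i)] We have $\frac1T\int_0^T{\rm dist}(\mu(t),\mathcal P_M)\D t\to0$ as $T\to+\infty$.
\item[(ii)] If $M<4\pi$, then \eqref{pol} holds with a fixed point $y(t)=y_*$.
\item[(iii)] If $M<3\pi$, then $\mu(t)\wto M\delta_{y_*}$ and $\|n(t)\|_{L^1}\to0$ as $t\to+\infty$.
\end{itemize}
\end{theorem}

Polarisation is spontaneous if it needs no initial concentration. When $M>2\pi\delta$, the homogeneous stationary state is
\[ \mu_*=\nu:=\frac M{2\pi}-\delta\,,\qquad n_*(z)=\delta\nu e^{-\nu z}\,.\]

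\begin{theorem}[Spontaneous polarisation]\label{th:spont}
Let $a>0$ and $M\notin2\pi\N$. There is $b_0(a,M)>0$ such that the following holds for $0<b<b_0$. Every solution either polarises or converges to $(n_*,\mu_*)$ in $L^1(\Omega)\times L^1(\Gamma)$. If $M>2\pi$, the polarising data are open and dense in $\X_M$. More precisely, a segment of $\X_M$ with one polarising end point contains only finitely many data that do not polarise.
\end{theorem}

For small $b$ the homogeneous state belongs to $\X_M$. Thus, for $2\pi<M<3\pi$, a generic perturbation of it, however small, sends all the markers to one point of the membrane.

\begin{remark}
The heuristic of \cite{CMMV} gives the threshold $2\pi b/a$ in our units. The threshold in Theorem \ref{th:crit} does not depend on the rates, and concentration takes infinite time.
\end{remark}

\begin{remark}
Some restriction on $b$ is necessary in Theorem \ref{th:spont}. For $0<s<1$, the pair $n=\delta(1-s^2)e^{-z}|1-se^{iy-z}|^{-2}$, $\mu=n_{|\Gamma}/\delta$ is stationary, and its mass takes every value in $(2\pi,2\pi(1+\delta))$. Some restriction on $M$ is also necessary for a single pole. After rescaling, Theorems \ref{th:crit} and \ref{th:poles} give $\pi$-periodic solutions with two poles when $4\pi<M<6\pi$.
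\end{remark}

\begin{remark}
Aggregation in infinite time above a critical mass was discovered by Tao and Winkler \cite{TW} for chemotaxis with indirect signal production; see also \cite{LS,ML,Soga}. These works use radial symmetry or an exact Lyapunov functional. The exclusion of quantised masses is familiar from the Keller-Segel system \cite{HW}. Section \ref{sec:static} adapts ideas of Brezis and Merle \cite{BM} and of Li and Shafrir \cite{LiS} to approximate equilibria. For blow-up analysis of exact solutions of the non local Liouville equation, see \cite{DMR}.
\end{remark}

The difficulty is that bound markers attract free ones, while free markers attract nothing. The natural free energy therefore has a source term. We show that this term is controlled by the cytoplasmic mass. We then show that, as long as the dissipation stays bounded, a cluster of mass at least $\pi$ forces the cytoplasm to be empty. Finally, the dissipation of a concentrated state can be small only if its mass is close to $2\pi\N$. Together these facts make the free energy decrease at a linear rate once it is low enough.

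\paragraph{Open questions} We do not treat the masses $M\in2\pi\N$, diffusion along the membrane, or three-dimensional cells. For $M\geq3\pi$ we do not know whether $\mu(t)$ has a limit.

\medskip

Section \ref{sec:trans} contains the local theory and the transversal case. Section \ref{sec:static} gives estimates at a fixed time for the potential case. Theorems \ref{th:crit}, \ref{th:poles} and \ref{th:spont} are proved in Sections \ref{sec:crit}, \ref{sec:poles} and \ref{sec:spont}.

\section{The Cauchy problem and the transversal case}\label{sec:trans}

We write $\Omega_Z=\T\times(0,Z)$ and $\|\cdot\|_q$ for the norm of $L^q(\Gamma)$. The disc $B(x,r)$ is defined by the distance of the cylinder, and $\mu(E)=\int_{E\cap\Gamma}\mu$. We fix a smooth non-increasing function $\zeta$ on $\R_+$, equal to $1$ on $[0,1]$ and to $0$ on $[2,+\infty)$.

\subsection{Local existence}

\begin{lemma}\label{lem:loc}
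For either drift, each datum in $\X$ generates a unique maximal solution. Its value in $\X$ at a given time depends analytically on the datum. For data in $\X_M$ and $t>0$, both densities are positive and $n$ is $\mathcal C^1$ in $x$ up to $\Gamma$. If moreover $\|\mu\|_2$ is bounded on the interval of existence, the solution is global and bounded.
\end{lemma}

\begin{proof}
With the Neumann heat kernel $\mathcal K$ of $\Omega$, the system reads
\begin{align}
n(t)&=e^{t\Delta}n_0+\int_0^t\!\!\int_\Omega\nabla_{x'}\mathcal K(t-s,\cdot,x')\cdot n\bu\D x'\D s-\int_0^t\!\!\int_\Gamma\mathcal K(t-s,\cdot,y')(an-b\mu)\D y'\D s\,,\nonumber\\
\mu(t)&=e^{-bt}\mu_0+a\int_0^te^{-b(t-s)}n(s)_{|\Gamma}\D s\,.\label{duh}
\end{align}
Bounds on the Hilbert transform give $\|\bu\|_{L^\infty}\leq C\|\mu\|_{\mathcal C^{1/2}}$ and
\begin{equation}\label{riesz}
\sup_z\|\bu(\cdot,z)\|_{L^q(\T)}\leq C_q\|\mu\|_q\,,\qquad1<q<\infty\,.
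\end{equation}
On bounded functions both kernels have norm $O((t-s)^{-1/2})$ into $L^\infty$, with or without the exponential weight, and $O((t-s)^{-3/4})$ into $\mathcal C^{1/2}$. For short times we thus have a quadratic contraction in the norm $\sup_t(\|(n,\mu)\|_\X+t^{1/4}\|n\|_{\mathcal C^{1/2}})$. This gives existence, uniqueness and analyticity. For given $\bu$ the system is linear and cooperative, so positivity and regularity follow from the linear theory \cite{Lieberman}.

Suppose that $\|\mu\|_2$ is bounded. We use \eqref{riesz} with $q=2$ on an interval $[t-\tau,t]$, $\tau\leq1$, and get
\[\|n(t)\|_{L^\infty}\leq C_\tau M+C\tau^{1/4}\Big(1+\sup_{[t-\tau,t]}\|n\|_{L^\infty}\Big)\,.\]
For small $\tau$ this bounds $n$, and then $\mu$, uniformly in time. On finite time intervals the same kernel estimate bounds the weighted norm of $n$, and \eqref{riesz} with $q=4$ bounds the $\mathcal C^{1/2}$ norms. Hence the solution is global.
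\end{proof}

Integrating the equation for $\mu$, we find that on any time interval $I$ of length at most $1$,
\begin{equation}\label{TV}
a\int_I\|n\|_1\D t\leq(1+b)M\,,\qquad\int_I\|\partial_t\mu\|_1\D t\leq(1+2b)M\,.
\end{equation}

\subsection{Proof of Theorem \ref{th:trans}}

We use the fact that the transversal drift has locally a bounded stream function, a device that goes back to Osada \cite{Osada}. Let $I=[t_1,t_2]$ have length at most $1$, and set
\[ Q(y,z)=\int_I\int_0^zn(t,y,z')\D z'\D t\,,\qquad\mu^*(y)=\mu(t_1,y)+a\int_In(t,y,0)\D t\,.\]
Then $\mu\leq\mu^*$ on $I$ and $\|\mu^*\|_1\leq(2+b)M$. Integration of \eqref{model} gives
\[-\Delta Q-\mu^*\partial_zQ\leq\mu(t_1,y)+\int_0^\infty n(t_1,y,z')\D z'\,.\]
Let $S$ be a local primitive of $\mu^*$. The left-hand side equals $-\nabla\cdot(\Sigma\nabla Q)$ with $\Sigma=\left(\begin{smallmatrix}1&S\\-S&1\end{smallmatrix}\right)$, and the right-hand side is locally the $y$-derivative of a function bounded by $M$. The matrix $\Sigma$ is bounded and uniformly elliptic. Moreover $Q\geq0$, $Q_{|\Gamma}=0$ and $\int_\T Q\D y\leq M$. The local maximum principle bounds $Q$ on $\Omega_2$. We compare $Q$ on rectangles with the solution having the same boundary values, and use the boundary H\"older estimate \cite[Theorems 8.25 and 8.27]{GT}. This gives $Q\leq Cz^\alpha$ for $z\leq1$, where $C$ and $\alpha\in(0,1)$ depend only on $b$ and $M$.

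We now test \eqref{model} with $\varphi=z\,\zeta(|y-y_0|/r)\zeta(z/r)$, $r\leq1/2$:
\[\int_I\int_\Gamma n\,\partial_z\varphi=\Big[\int_\Omega n\varphi\Big]_{t_1}^{t_2}+\int_I\int_\Omega n(\mu\,\partial_z\varphi-\Delta\varphi)\leq2Mr+C(1+\|\mu^*\|_1)\sup_{z\leq2r}Q\leq Cr^\alpha.\]
By \eqref{duh}, $\mu(t)(B(y_0,r))\leq Cr^\alpha$ uniformly in $t,y_0,r$. Measures with this growth satisfy the trace inequality $\int_\Gamma\mu n^2\leq\|\nabla n\|_{L^2(\Omega)}^2+C\|n\|_{L^2(\Omega)}^2$ \cite[Section 1.4]{Mazya}. We use it in the identity
\[\frac12\frac{\D}{\D t}\Big(\int_\Omega n^2+\delta\int_\Gamma\mu^2\Big)=-\int_\Omega|\nabla n|^2-a\int_\Gamma(n-\delta\mu)^2+\frac12\int_\Gamma\mu n^2\,.\]
Nash's inequality gives $\int_\Omega n^2\leq\eps\int_\Omega|\nabla n|^2+C_\eps M^2$. With the usual trace inequality, we find that $Y=\int_\Omega n^2+\delta\int_\Gamma\mu^2$ satisfies $Y'\leq C-Y/C$. Lemma \ref{lem:loc} concludes the proof.\qed

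\section{The potential case: estimates at a fixed time}\label{sec:static}

From now on the drift is \eqref{u2}. We write
\[ n=\delta p\,,\quad p=e^cv^2\,,\qquad\mbox{so that}\qquad\bj:=-\nabla n+n\nabla c=-2\delta e^cv\nabla v\,,\quad\partial_t\mu=b(p-\mu)\,.\]
The dissipation is
\[\bD=\int_{\Omega_1}e^c|\nabla v|^2\D x+\int_\Gamma(p-\mu)\log\frac p\mu\D y\,.\]
In this Section a \emph{state} is any pair of positive functions $v\in\mathcal C^1(\overline{\Omega_1})$, $\mu\in\mathcal C^{1/2}(\T)$ with $\|\mu\|_1\leq M$. The constants do not depend on $a$ or $b$.

\subsection{Local estimates}

The function $G+\frac1\pi\log|x|$ is Lipschitz on $\Omega_2$. In particular $c\geq-C$ there. Moreover
\begin{equation}\label{cz}
-\partial_zc\geq\frac m{2\pi}\tanh\frac z2\geq0\quad\mbox{in }\Omega\,.
\end{equation}
We shall often use the bounds
\begin{gather}
\|p\|_1\leq\eps\bD+C_\eps\,,\qquad\|p-\mu\|_1^2\leq C(1+\bD)\bD\,,\label{p1}\\
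\int_\T p(y,z)\D y\leq\|p\|_1+2\Big(\bD\int_{\Omega_1}p\Big)^{1/2}\qquad(0\leq z\leq1)\,.\label{lines}
\end{gather}
The first follows by separating the set where $p/\mu$ is large. The second follows from $(p-\mu)^2\leq(p+\mu)(p-\mu)\log(p/\mu)$. The third follows from $\partial_zp\leq2\sqrt p\,e^{c/2}|\nabla v|$.

For $0<r\leq1$ and $y_0\in\Gamma$, define
\[ c_r(x)=\frac1\pi\int_\Gamma\log_+\frac r{|x-y|}\,\mu(y)\D y\,,\qquad\gamma(r)=-\frac1\pi\int_\Gamma\log\max(r,|y-y_0|)\,\mu(y)\D y\,.\]
On $\Omega_2$ the function $c-c_r$ is $C/r$-Lipschitz and at most $\frac M\pi\log\frac1r+C$. Its value at $y_0$ is $\gamma(r)+O(1)$. If $\mu(B(x,r))\leq\theta$, Jensen's inequality gives, as in \cite{BM},
\begin{equation}\label{BM}
e^{qc_r(x)}\leq1+\frac1\theta\int_{|x-y|<r}\Big(\frac r{|x-y|}\Big)^{q\theta/\pi}\mu(y)\D y\,.
\end{equation}
The kernel is integrable in $x\in\Gamma$ when $q\theta<\pi$, and in $x\in\Omega$ when $q\theta<2\pi$.

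Let $U$ be the half-disc $\Omega\cap B(y_0,r)$ or the half-annulus $\Omega\cap\{r/4<|x-y_0|<r\}$. Set
\[\partial_0U=\overline U\cap\Gamma\,,\qquad P(U)=e^{\gamma(r)}\Big(\frac1{|U|}\int_Uv\Big)^2,\qquad D(U)=\int_Ue^c|\nabla v|^2\,.\]

\begin{lemma}\label{lem:U}
We have
\begin{equation}\label{U1}
rP(U)\leq C\int_{\partial_0U}p+CrD(U)\,,\qquad\inf_Up\leq C\big(P(U)+D(U)\big)\,.
\end{equation}
If $\mu(B(x,r/8))\leq\theta$ for all $x\in\overline U$, and $1\leq q<\pi/\theta$, then
\begin{equation}\label{U2}
r^{-1/q}\|p\|_{L^q(\partial_0U)}+r^{-2/q}\|p\|_{L^q(U)}\leq C_{q,\theta}\big(P(U)+D(U)\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
On $\overline U$ we have $c=\gamma(r)+c_{r/8}+O(1)$ and $c_{r/8}\geq0$. So $\tilde v=e^{\gamma(r)/2}v$ satisfies $\int_U|\nabla\tilde v|^2\leq CD(U)$, and $p$ is comparable to $e^{c_{r/8}}\tilde v^2$. By the Poincar\'e-Sobolev and trace inequalities, the $L^s$ averages of $\tilde v-\sqrt{P(U)}$ over $U$ and over $\partial_0U$ are at most $C_s\sqrt{D(U)}$, for every $s<\infty$. This gives \eqref{U1}, because $c_{r/8}=0$ for $z\geq r/8$. H\"older's inequality and \eqref{BM} give \eqref{U2}.
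\end{proof}

Covering $\Gamma$ by half-discs with bounded overlap, we obtain
\begin{equation}\label{p2}
\|p\|_2\leq Cr^{-1/2}\|p\|_1+Cr^{1/2}\bD\qquad\mbox{if }\sup_y\mu(B(y,r))\leq1\,.
\end{equation}

Next we compare different scales. Let $r_i=2^{-i}$, let $U_i$ be the half-annulus with centre $y_0$ and outer radius $r_i$, and put $P_i=P(U_i)$, $D_i=D(U_i)$. Note that $\sum_iD_i\leq2\bD$. If $\mu(B(y_0,r_{i+1}))\geq\alpha\pi$, then $\gamma(r_{i+1})-\gamma(r_i)\geq\alpha\log2$. Comparing the means of $v$ over $U_i$ and $U_{i+1}$ with its mean over their intersection, we get
\begin{equation}\label{chain}
\sqrt{P_i}\leq2^{-\alpha/2}\sqrt{P_{i+1}}+C\sqrt{D_i+D_{i+1}}\,.
\end{equation}
We iterate this with $\alpha=3/2$ and use \eqref{U1}. If $\mu(B(y_0,r_l))\geq3\pi/2$, the result is
\begin{equation}\label{neck}
r_iP_i\leq C\Big(\frac{r_l}{r_i}\Big)^{1/2}\int_{\partial_0U_l}p+Cr_i\bD\,,\qquad0\leq i\leq l\,.
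\end{equation}

\begin{lemma}[A cluster of mass $\pi$ is a sink]\label{lem:sink}
Let $(v_k,\mu_k)$ be states with bounded dissipation. If $\mu_k\wto\sigma$ and $\sigma(\{y_0\})\geq\pi$, then $\inf_{\Omega_1}p_k\to0$.
\end{lemma}

\begin{proof}
From any subsequence we can extract another along which each $P_i$ and $D_i$ converges. We keep the same names for the limits. By \eqref{p1} and \eqref{U1}, the series $\sum D_i$ and $\sum r_iP_i$ converge. The limits satisfy \eqref{chain} with $\alpha=1$, so
\[\sqrt{P_i}\leq(r_lP_l/r_i)^{1/2}+C\sup_{j\geq i}\sqrt{D_j}\qquad(l>i)\,.\]
Letting $l\to\infty$, and then $i\to\infty$, we find $P_i\to0$. The second bound in \eqref{U1} concludes.
\end{proof}

\subsection{Quantisation of the mass}

\begin{proposition}\label{prop:quant}
Let $(v_k,\mu_k)$ be states with $\bD_k\to0$ and $\mu_k\wto\sigma$. If $\sigma(\T)\notin2\pi\N$, then $\sigma$ has constant density and $\mu_k\to\sigma$ in $L^1$.
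\end{proposition}

\begin{proof}
We extract subsequences freely. By \eqref{p1}, $\|p_k-\mu_k\|_1\to0$. We call \emph{profile} either $\sigma$ itself, or a vague limit $\hat\sigma$ on $\R$ of $s_k\mu_k(y_k+s_k\cdot)$, where $y_k\in\T$ and $s_k\to0$.

\medskip\noindent\emph{Step 1: the profiles.} With $\gamma_k$ centred at $y_k$, set
\[\hat c_k=c_k(y_k+s_k\cdot)-\gamma_k(s_k)\,,\qquad\hat v_k=s_k^{1/2}e^{\gamma_k(s_k)/2}v_k(y_k+s_k\cdot)\,,\]
where $c_k=G*\mu_k$. On each half-disc $\hat c_k$ is bounded below, so $\int|\nabla\hat v_k|^2\leq Cs_k\bD_k\to0$, and the trace of $\hat v_k$ is bounded in $L^2$. Thus $\hat v_k$ converges a.e. on $\R$ to a constant $X\geq0$. The function $\hat c_k$ is the sum of a locally bounded equi-Lipschitz function and of the convolution of the rescaled measure with $\frac1\pi\log_+\frac1{|y|}$. So it converges in $L^1_{loc}(\R)$ and a.e. to some $\hat c$. In the sense of distributions $\hat c'=-\mathcal H\hat\sigma$, where $\mathcal H$ is the Hilbert transform.

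Fatou's lemma gives $X^2e^{\hat c}\leq\hat\sigma$. Away from the atoms of mass at least $\pi$, \eqref{U2} gives uniform integrability, hence equality and convergence in $L^1_{loc}$. If there is such an atom, $e^{\hat c}$ is not integrable near it and $X=0$. Therefore either $\hat\sigma$ is a finite sum of atoms of mass at least $\pi$, or $\hat\sigma=X^2e^{\hat c}$. The same argument with $s_k=1$ applies to $\sigma$.

In the second case \eqref{BM} shows that $\hat\sigma\in L^q_{loc}$ for all $q<\infty$. Then $\hat c\in W^{1,q}_{loc}$ and $\hat\sigma'=-\hat\sigma\mathcal H\hat\sigma$. On $\R$ we test this with $\varphi(y)=y\zeta(|y|/L)$:
\[\int\varphi'\hat\sigma=\frac1{2\pi}\iint\frac{\varphi(y)-\varphi(y')}{y-y'}\hat\sigma(y)\hat\sigma(y')\D y\D y'\,.\]
Letting $L\to\infty$, we see that a profile on $\R$ without atoms has mass $0$ or $2\pi$.

\medskip\noindent\emph{Step 2: every atom of every profile has mass in $2\pi\N$.} Suppose not. Let $\ell_0$ be the infimum of the masses of the exceptional atoms, over all subsequences and profiles. Take an exceptional atom of mass $\ell\in[\pi,\ell_0+\pi/4)$. As it is isolated, there are $y_k\in\T$ and $R_k\leq1/4$ such that $\mu_k(B(y_k,4R_k))\to\ell$, and such that this mass lies asymptotically within distance $o(R_k)$ of $y_k$.

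Let $\rho_k$ be the least radius of a disc with centre $y_k'\in\Gamma\cap\overline B(y_k,R_k)$ and mass $\ell-\pi/4$. Then $\rho_k+|y_k'-y_k|=o(R_k)$. The profile $\tilde\sigma$ defined by $(y_k',\rho_k)$ has mass in $[\ell-\pi/4,\ell]$. Its atoms have mass at most $\ell-\pi/4<\ell_0$, so they are not exceptional. By Step 1, $\tilde\sigma(\R)$ is a positive multiple of $2\pi$.

Fix a large $L$ and consider the half-annuli $U_i$ centred at $y_k'$ with $L\rho_k\leq r_i<2R_k$. For large $k$ we have $\mu_k(B(y_k',L\rho_k))\geq3\pi/2$, so \eqref{neck} applies. Estimate \eqref{U2} applies with $q=\theta=1$, since $B(y_k,4R_k)\setminus B(y_k',\rho_k)$ has mass $\pi/4+o(1)$. Summing over $i$ gives
\[\int_{L\rho_k<|y-y_k'|<R_k}p_k\leq C\int_{L\rho_k/4\leq|y-y_k'|\leq2L\rho_k}p_k+C\bD_k\,.\]
Hence $\ell-\tilde\sigma(\R)\leq C\tilde\sigma(\{|y|\geq L/4\})$. Letting $L\to\infty$ we get $\ell=\tilde\sigma(\R)\in2\pi\N$, a contradiction.

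\medskip\noindent\emph{Step 3: conclusion.} Since $\sigma(\T)\notin2\pi\N$, the measure $\sigma$ has no atom. So $\mu_k\to\sigma=Ae^c$ in $L^1$, with $c=G*\sigma$ and $A$ constant, and $\sigma$ is smooth by bootstrap. The function $f=-\partial_zc-i\partial_yc$ is holomorphic in $\xi=y+iz$, and
\[ f=f_0+\sum_{j\geq1}f_je^{ij\xi}\,,\qquad f_0=\sigma(\T)/2\pi\,.\]
On $\Gamma$ the identity $\sigma'=\sigma\,\partial_yc$ reads ${\rm Re}(f'-if^2/2)=0$. So the bounded holomorphic function $f'-if^2/2$ is constant. If $j\geq1$ were the first index with $f_j\neq0$, we would get $(j-f_0)f_j=0$, which is excluded. Thus $f$ and $\sigma$ are constant.
\end{proof}

\section{The critical mass}\label{sec:crit}

\subsection{A priori estimates}

For $z\geq1/2$ the drift is bounded by $CM$. Interior parabolic estimates \cite{Lieberman} therefore give
\begin{equation}\label{K}
n\leq K\quad\mbox{on }\T\times[1,2]\,.
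\end{equation}
This holds for $t\geq1$ with a constant $K=K_0(M)$, and for $t\geq0$ with a constant depending also on $\|n_0\|_{L^\infty}$. In this Section constants may depend on $a,b,M,K$. The free energy is
\[\bF=\int_\Omega\zeta(z)\,n\,(\log p-c-1)\D x+\int_\Gamma\mu\Big(\log\mu-\frac c2-1\Big)\D y\,.\]

\begin{lemma}\label{lem:F}
Assume \eqref{K} and $\sup_y\mu(B(y,r))\leq\theta$, where $r\leq1$. If $\theta<2\pi$, then
\begin{equation}\label{Flow}
\bF\geq-\frac{M^2}\pi\log\frac1r-C_\theta\,.
\end{equation}
If $\theta<\pi$ and $\bD\leq D_0$, then $\bF$ and $\|p\|_q$, for some $q=q(\theta)>1$, are bounded above in terms of $r,\theta,D_0$.
\end{lemma}

\begin{proof}
We use $c\leq c_r+\frac M\pi\log\frac1r+C$ and the inequality $s(\log s-\lambda-1)\geq-e^\lambda$. They reduce \eqref{Flow} to bounds on $\int_{\Omega_2}e^{c_r}$ and $\int_\Gamma e^{c_r/2}$, which follow from \eqref{BM}.

In the second case $v$ is bounded in $H^1(\Omega_1)$, by \eqref{p1} and $c\geq-C$. By \eqref{BM}, $p$ is then bounded in $L^q(\Omega_1)$ and $L^q(\Gamma)$ for some $q>1$. It remains to bound $\int\mu\log\mu$. This follows from $\int\mu\log(\mu/p)\leq\bD+M$ and from Young's inequality $(q-1)\mu\log p\leq\mu\log(\mu/p)+p^q$.
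\end{proof}

\begin{proposition}[Main a priori estimate]
There is $\kappa_0=\kappa_0(a,b)>0$ such that, under \eqref{K},
\begin{equation}\label{main}
\frac{\D\bF}{\D t}\leq-\kappa_0\bD+C\Big(\int_{\Omega_2}n\D x\Big)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
We have $\partial_tn=-\nabla\cdot\bj$, and $\bj\cdot\mathbf e_z=-\partial_t\mu$ on $\Gamma$. Using the symmetry of $G$ and the identity $\bj\log v^2=-\delta e^c\nabla(v^2\log v^2-v^2)$, we obtain
\begin{equation}\label{ident}
\begin{split}
\frac{\D\bF}{\D t}={}&-4\delta\int_\Omega\zeta e^c|\nabla v|^2-b\int_\Gamma(p-\mu)\log\frac p\mu\\
&+\int_\Omega n(\log p-c-1)(\zeta''+\zeta'\partial_zc)-\int_\Omega\zeta n\,\partial_tc\,.
\end{split}
\end{equation}
Put $N=\int_{\Omega_2}n$. The third integral is over $1\leq z\leq2$, and it is at most $C\sqrt N$ by \eqref{K}. The last term equals $b\int_\Gamma(\mu-p)\psi$, where $\psi(y')=\int_\Omega\zeta n\,G(y-y',z)\D x$. By \eqref{lines},
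\[-CN\leq\psi\leq C\int_{\Omega_2}n(1+|\log z|)\leq C\sqrt{N(1+\bD)}\,.\]
So the last term is at most $C\sqrt N(\sqrt{1+\bD}+\|p\|_1)\leq\eps\bD+C_\eps\sqrt N$, by \eqref{p1}.
\end{proof}

We also need to prevent the escape of mass to $z=+\infty$. Let $m_0=\min(\pi,M/2)$ and $\beta=m_0/8\pi$.

\begin{lemma}[Exponential moment]\label{lem:J}
There are a function $\phi(z)\geq1$ comparable to $e^{\beta z}$ and constants $\lambda_0,C_0>0$, all depending only on $a$ and $M$, such that $\bJ=\int_\Omega\phi n$ satisfies
\[\frac{\D\bJ}{\D t}\leq-\lambda_0(\bJ-C_0b)\qquad\mbox{whenever }m(t)\geq m_0\,.\]
\end{lemma}

\begin{proof}
For a function $\phi(z)$ we have
\begin{equation}\label{mom}
\frac{\D}{\D t}\int_\Omega\phi n=\int_\Omega(\phi''+\phi'\partial_zc)\,n+\big(\phi'(0)-a\phi(0)\big)\int_\Gamma n+b\phi(0)m\,.
\end{equation}
Take $\phi=A-e^{-z}+\eta e^{\beta z}$. By \eqref{cz}, $\phi''+\phi'\partial_zc\leq-e^{-z}+\eta\beta^2(1-4\tanh\frac z2)e^{\beta z}$. For small $\eta$ this is at most $-e^{\beta z}/C$. We then choose $A\geq2$ so large that $\phi'(0)\leq a\phi(0)$.
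\end{proof}

\subsection{Global existence}

Let $\omega=\omega_0+\|\mu\|_2$, with $\omega_0\geq1$ to be chosen. Discs of radius $r=1/(2\omega^2)$ have mass at most $1$. So \eqref{p2} and \eqref{Flow} give
\[\frac{\D}{\D t}\log\omega\leq C\|p\|_1+\frac C{\omega_0^2}\bD\,,\qquad\bF\geq-C_1\log\omega-C\,,\]
with constants independent of $\omega_0$. For large $\omega_0$, \eqref{main} yields $(\bF+2C_1\log\omega)'\leq C+C\|p\|_1$. By \eqref{TV} we get $\log\omega\leq C(1+t)$, where $C$ now depends on the datum. The solution is global by Lemma \ref{lem:loc}. Moreover $\bF\geq-C(1+t)$, so that
\begin{equation}\label{avD}
\int_0^t\bD(s)\D s\leq C(1+t)\,.
\end{equation}

\subsection{Decay of the free energy in the presence of a cluster}

From now on $M\notin2\pi\N$. We say that a solution is \emph{$K$-admissible} on a time interval if it satisfies \eqref{K} there and if, in the case $M>2\pi$, it also satisfies $\bJ\leq K$. Let $\mathcal P=\mathcal P_M$ if $M>2\pi$, and $\mathcal P=\{\ell\delta_y:\pi\leq\ell\leq M,\ y\in\T\}$ if $M<2\pi$. This set is weakly compact, and none of its elements has mass in $2\pi\N$. By Proposition \ref{prop:quant} there is $d_0>0$ such that every state satisfies
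\begin{equation}\label{gap}
{\rm dist}(\mu,\mathcal P)\leq d_0\quad\Longrightarrow\quad\bD\geq d_0\,.
\end{equation}
We set $\kappa_1=\kappa_0d_0$.

\begin{proposition}\label{prop:empty}
Let $(n_k,\mu_k)$ be $K$-admissible solutions on $[0,T]$ such that $\bD_k(T)+\int_0^T\bD_k$ is bounded. Assume that $\mu_k(T)\wto\sigma$, where $\sigma$ has an atom of mass at least $\pi$. Then $\sigma\in\mathcal P$ and
\[\limsup_{k\to\infty}\big(\bF_k(T)-\bF_k(0)\big)\leq-\kappa_1T\,.\]
\end{proposition}

\begin{proof}
\emph{Step 1: the cytoplasm is empty.} Every solution satisfies
\[\partial_tn-\Delta n+\nabla c\cdot\nabla n=0\quad\mbox{in }\Omega\,,\qquad-\partial_zn+an=\mu n+b\mu\geq0\quad\mbox{on }\Gamma\,.\]
Fix a small $s>0$. Let $q(t,z)$ solve the heat equation on $(T-s,T]\times(0,1)$, with zero initial value, $q=1$ at $z=1$ and $\partial_zq=aq$ at $z=0$. Then $\partial_tq\geq0$, hence $\partial_zq\geq0$, and $\min q(T,\cdot)>0$. Since $\partial_zc\leq0$, the function $q$ is a subsolution, whatever $\mu$ is. Therefore
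\[\inf_{\Omega_1}n_k(T)\geq\min q(T,\cdot)\,\min_{[T-s,T]\times\{z=1\}}n_k\,.\]
The left-hand side tends to $0$ by Lemma \ref{lem:sink}. The drifts are uniformly bounded away from $\Gamma$, so the parabolic Harnack inequality \cite{Lieberman} gives $n_k\to0$ uniformly on $[s,T-2s]\times\T\times[s,1/s]$. By \eqref{lines}, $\int_0^T\int_{\Omega_s}n_k\leq Cs$. As $s$ is arbitrary,
\begin{equation}\label{empty}
\int_0^T\int_{\Omega_Z}n_k\to0\qquad\mbox{for every }Z>0\,.
\end{equation}

\noindent\emph{Step 2: the limit does not depend on time.} By \eqref{p1}, the maps $t\mapsto\mu_k(t)\in L^1$ are equicontinuous. For $\varphi\in\mathcal C^1(\T)$,
\[\Big|\frac{\D}{\D t}\Big(\int_\Gamma\varphi\mu_k+\int_\Omega\varphi\,\zeta(2z)n_k\Big)\Big|\leq C\int_{\Omega_1}|\bj_k|\leq C\Big(\bD_k\int_{\Omega_1}n_k\Big)^{1/2}.\]
With \eqref{empty}, this shows that $\mu_k(t)\wto\sigma$ uniformly on $[0,T]$. If $M>2\pi$, the bound on $\bJ_k$ and \eqref{empty} give $\sigma(\T)=M$.

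\medskip\noindent\emph{Step 3: identification of the limit.} Let $\varphi\geq0$ be continuous, with support disjoint from the atoms of $\sigma$ of mass at least $\pi$. There are $r>0$ and $\theta<\pi$ such that $\mu_k(t)(B(y,r))\leq\theta$ for $y\in{\rm supp}\,\varphi$, $t\in[0,T]$ and large $k$. By \eqref{BM} and the compactness of the trace operator, for some $q<\infty$,
\[\int_\Gamma\varphi p_k\leq C\|v_k\|_q^2\leq\eps\bD_k+C_\eps\int_{\Omega_1}n_k\,.\]
Thus $\int_0^T\int_\Gamma\varphi p_k\to0$. Integrating $\partial_t\mu_k=b(p_k-\mu_k)$ and using Step 2, we get $\int\varphi\D\sigma=0$. Hence $\sigma\in\mathcal P$. By Step 2 and \eqref{gap}, $\bD_k\geq d_0$ on $(0,T]$ for large $k$. We conclude with \eqref{main} and \eqref{empty}.
\end{proof}

\begin{lemma}\label{lem:step}
For every $K$ there is $L$ such that a solution which is $K$-admissible on $[t,t+1]$, with $|\bF(t)|\geq L$, satisfies $\bF(t+1)\leq\bF(t)-\kappa_1/2$.
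\end{lemma}

\begin{proof}
Otherwise there are $K$-admissible solutions on $[0,1]$ with $|\bF_k(0)|\to\infty$ and $\bF_k(1)>\bF_k(0)-\kappa_1/2$. By \eqref{main}, both $\int_0^1\bD_k$ and the oscillation of $\bF_k$ are bounded. Fix $\eps>0$ and choose $T_k\in[1-\eps,1]$ with $\bD_k(T_k)\leq C/\eps$. Since $|\bF_k(T_k)|\to\infty$, Lemma \ref{lem:F} shows that every weak limit of $\mu_k(T_k)$ has an atom of mass at least $\pi$. We apply Proposition \ref{prop:empty} on $[T_k-1+\eps,T_k]$, and \eqref{main} on the rest of $[0,1]$. This gives
\[\bF_k(1)-\bF_k(0)\leq-\kappa_1(1-\eps)+C\eps+o(1)\,,\]
a contradiction for small $\eps$.
\end{proof}

\begin{proposition}[Dichotomy]\label{prop:dicho}
Let a solution be $K$-admissible for large times. Then either it is bounded, or $\bF(t)\to-\infty$ and it polarises.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:step} and $\bF'\leq C$, either $\bF$ is bounded or $\bF(t)\leq C-\kappa_1t/2$. In the second case take $\kappa<\pi\kappa_1/(2M^2)$. For any $\theta<2\pi$, inequality \eqref{Flow} fails for $r=e^{-\kappa t}$ and large $t$. This proves \eqref{pol}.

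Suppose that $\bF$ is bounded. Then $\int_t^{t+1}\bD\leq C$. There is no sequence $t_k\to\infty$ along which $\bD$ is bounded and $\mu$ converges to a measure with an atom of mass at least $\pi$. Indeed, Proposition \ref{prop:empty} on $[t_k-T,t_k]$ would show that the oscillation of $\bF$ is at least $\kappa_1T$ for every $T$. By Lemma \ref{lem:F}, for each $D_0$ the functions $p(t)$ with $t\geq1$ and $\bD(t)\leq D_0$ are therefore bounded in some $L^q(\Gamma)$, $q>1$. At the other times $\|p\|_1\leq(\eps+C_\eps/D_0)\bD$. By \eqref{duh}, $\mu(t)$ is the sum of a function bounded in $L^q$ and of a function which is arbitrarily small in $L^1$, uniformly in $t$. So $\mu(t)$ is uniformly integrable, and \eqref{p2} holds with a fixed $r$. Using \eqref{duh} again, we find that $\|\mu\|_2$ is bounded. Lemma \ref{lem:loc} concludes.
\end{proof}

\subsection{End of the proof of Theorem \ref{th:crit}}

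If $M<2\pi$, every solution is admissible and \eqref{pol} is impossible. This proves (i).

Let $M>2\pi$ and $K\geq C_0b$. We claim that there is $L'$ such that a solution polarises whenever
\begin{equation}\label{trap}
\mbox{\eqref{K} holds for }t\geq t_0\,,\qquad\bJ(t_0)\leq K\,,\qquad\bF(t_0)\leq-L'\,.
\end{equation}
By \eqref{Flow}, a sufficiently negative free energy forces $m>\pi$. Since $\bF'\leq C$, for large $L'$ we have $m>\pi$ on $[t_0,t_0+1]$. Then $\bJ\leq K$ on this interval by Lemma \ref{lem:J}. Lemma \ref{lem:step} gives $\bF(t_0+1)\leq\bF(t_0)-\kappa_1/2$, and we can iterate. So $\bF$ decreases linearly, and the claim follows as above.

Since $c\geq-C$ on $\Omega_2$, the data in (ii) satisfy \eqref{trap} at $t_0=0$, with a larger $K$. Such data exist. Take $n_0=0$ and $\mu_0=\frac M\eps\chi(\frac y\eps)$, where $\chi$ is a smooth probability density with compact support. The integral in (ii) is then $(M-\frac{M^2}{2\pi})\log\frac1\eps+O(1)$.

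Finally, a polarising solution has $m\geq\pi$ for large times. Hence $\limsup\bJ\leq C_0b$, and $\bF\to-\infty$ by Proposition \ref{prop:dicho}. With $K=K_0+C_0b+1$, the last two inequalities of \eqref{trap} are strict at some $t_0\geq1$. They persist for nearby data, which proves openness.\qed

\section{Long-time behaviour of polarising solutions}\label{sec:poles}

We prove Theorem \ref{th:poles}. Constants may now depend on the solution, which is admissible for large times.

\subsection{Convergence in time average and location of the pole}

Fix $D_0$. By \eqref{pol} and Proposition \ref{prop:empty}, ${\rm dist}(\mu(t),\mathcal P_M)\to0$ along the times at which $\bD(t)+\int_{t-1}^t\bD\leq D_0$. By \eqref{avD}, the other times have upper density at most $C/D_0$. This proves (i).

Let $M<4\pi$ and $\theta\in(M/2,2\pi)$. For large $s$ the disc $B_s=B(y(s),e^{-\kappa s})$ has mass at least $\theta$ for $\mu(s)$. So $B_s$ and $B_{s'}$ intersect if $\|\mu(s)-\mu(s')\|_1<2\theta-M$. By \eqref{TV}, each interval $[t,t+1]$ splits into a bounded number of intervals on which this holds. The oscillation of $y(\cdot)$ on $[t,t+1]$ is therefore at most $Ce^{-\kappa t}$. Thus $|y(t)-y_*|\leq Ce^{-\kappa t}$ for some $y_*$, and (ii) follows with a smaller $\kappa$.

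\subsection{Convergence to a single Dirac mass}

Let $M<3\pi$ and $y_*=0$. We show that the mass leaving the pole is summable in time. For large $t$, the disc $B(0,e^{-\kappa t})$ has mass at least $3\pi/2$, and its complement has mass at most some fixed $\theta<\pi$. We apply \eqref{neck} with $r_l\in[e^{-\kappa t},2e^{-\kappa t})$ and get
\begin{equation}\label{Pi}
P_i\leq C(1+\bD)\qquad\mbox{for }r_i\geq e^{-\kappa t/4}\,.
\end{equation}
By \eqref{U2} with $q=1$, the integral of $p$ over $\Gamma\cap\{e^{-\kappa t/4}<|y|<\rho\}$ is at most $C\rho(1+\bD)$, for $\rho\leq1/2$. We insert this in \eqref{duh}, started at time $t/2$. For large $t$,
\begin{equation}\label{neckmass}
\mu(t)\big(\{t^{-21}<|y|<\rho\}\big)\leq Me^{-bt/2}+C\rho\int_{t/2}^te^{-b(t-s)}(1+\bD(s))\D s\,.
\end{equation}
In particular, by \eqref{avD}, the set $E_t=\{t^{-21}<|y|<t^{-5}\}$ has mass at most $Ct^{-4}$.

Let $\chi$ be smooth, concave and non-decreasing on $\R_+$, with $\chi(0)=0$ and $\chi=1$ on $[1,+\infty)$. With $r=|x|$ and $R=t^{-10}$, set
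\[\varphi(t,x)=\chi(r/R)\big(1-\zeta(r/R^2)\big)\,,\qquad Y(t)=\int_\Omega\varphi n+\int_\Gamma\varphi\mu\,.\]
The derivatives of $\varphi$ are supported in $W=\{R^2\leq r\leq R\}$, and $\partial_z\varphi=0$ on $\Gamma$. Hence
\[ Y'=\int_\Omega n\,\partial_t\varphi+\int_\Gamma\mu\,\partial_t\varphi+\int_\Omega n\Big(\partial_{rr}\varphi+\partial_r\varphi\Big(\frac1r+\partial_rc\Big)\Big)\,.\]
We have $|\partial_t\varphi|\leq C$, $0\leq\partial_r\varphi\leq C/R$ and $\partial_{rr}\varphi\leq CR^{-3}\mathbf 1_{\{R^2\leq r\leq2R^2\}}$. For $x\in W$,
\[\partial_rc(x)=-\frac1\pi\int_{|y|<t^{-5}}\frac{(x-y)\cdot x}{r|x-y|^2}\,\mu(y)\D y+O(t^5)\,,\qquad t^5=o(1/r)\,.\]
The kernel is non-negative for $|y|\leq r$, and equals $(1+o(1))/r$ for $|y|<e^{-\kappa t}$. So for large $t$,
\[\frac1r+\partial_rc(x)\leq\frac1\pi\int_{E_t}\frac{\mu(y)}{|x-y|}\D y\,.\]
On each $U_i$ that meets $W$ we can use \eqref{U2} with $\theta=1$ and $q=3$. With \eqref{Pi} and H\"older's inequality, this gives
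\[\int_{U_i}n\leq Cr_i^2(1+\bD)\,,\qquad\sup_{y\in\Gamma}\int_{U_i}\frac{n(x)}{|x-y|}\D x\leq Cr_i(1+\bD)\,.\]
Summing over $i$, we obtain
\begin{equation}\label{leak}
Y'\leq C\big(R+\mu(E_t)\big)(1+\bD)\leq Ct^{-4}(1+\bD)\,.
\end{equation}
The right-hand side is integrable at infinity by \eqref{avD}.

Again by \eqref{avD}, there are times $t_k\to\infty$ at which $\bD(t_k)+\int_0^{t_k}e^{-b(t_k-s)}\bD(s)\D s$ is bounded. By Proposition \ref{prop:empty}, every weak limit of $\mu(t_k)$ lies in $\mathcal P_M$. It has mass at least $2\pi$ at the origin, and $M<3\pi$, so it equals $M\delta_0$. Now \eqref{neckmass} gives $\limsup Y(t_k)\leq C\rho$ for every $\rho$. Thus $Y(t_k)\to0$, and \eqref{leak} gives $Y(t)\to0$.

By \eqref{lines} and \eqref{avD}, $\int_{t-1}^t\int_\Omega n\leq\int_{t-1}^tY+Ct^{-9}\to0$. Since $m'\geq-bM$, this implies $m(t)\to M$. Together with $Y(t)\to0$, this proves (iii).\qed

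\section{Spontaneous polarisation}\label{sec:spont}

We fix $a$ and $M\notin2\pi\N$, and take $b$ small. Then $\nu$ stays away from the integers. We write $p_*=\nu e^{-\nu z}$.

\subsection{A Lyapunov functional}

In this part the constants depend only on $a$ and $M$.

\begin{lemma}
For small $b$, every solution eventually enters the set $\{\bJ<2C_0b\}$, and this set is positively invariant.
\end{lemma}

\begin{proof}
In this set $m>M/2$, so invariance follows from Lemma \ref{lem:J}. By the same Lemma it suffices to prove that $m\geq M/2$ for large times. Let $I_1=\int_\Omega zn$ and $I_2=\int_\Omega e^{-z}n$. We use \eqref{mom}, \eqref{cz}, the identity $\int_\Gamma n=m'/a+\delta m$, and $\tanh\frac z2\geq1-2e^{-z}$:
\[\Big(I_1-\frac ma\Big)'\leq\delta m-\frac{m(M-m)}{2\pi}+\frac M\pi I_2\,,\qquad\Big(I_2+m+\frac ma\Big)'\geq I_2-\delta m\,.\]
So $I_1$ plus a bounded function has derivative at most $\frac m{2\pi}\big(2(\pi+M)\delta-(M-m)\big)$. Suppose that $M-m\geq3(\pi+M)\delta$ for all times. Then $I_1$ is bounded and $\int_0^\infty m<\infty$. Jensen's inequality bounds $I_2$ below, which contradicts the second differential inequality. Hence $M-m(t_0)<3(\pi+M)\delta$ at some time $t_0$.

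For $t\geq t_0$ write $n=n^1+n^2$, where both terms solve the linear equation with drift $\nabla c$. Their data are $n(t_0)$ and $0$, and $\partial_zn^i+\mu n^i-an^i$ equals $0$ and $-b\mu$ on $\Gamma$, respectively. Both are non-negative, and the mass of $n^1$ is non-increasing. The proof of Lemma \ref{lem:J} applies to $n^2$, and gives $\int n^2\leq C_0b$ as long as $m\geq M/2$. If $3(\pi+M)\delta+C_0b<M/2$, this condition therefore persists forever.
\end{proof}

In the invariant set we have $\int_\Omega e^{\beta z}p\leq C$. Let $\bD_\infty$ be defined as $\bD$, with $\Omega$ in place of $\Omega_1$.

\begin{lemma}\label{lem:loj}
For small $b$ and $\bJ<2C_0b$, we have $\|\mu-\nu\|_1+\|\sqrt p-\sqrt{p_*}\|_{L^2(\Omega)}\leq C\sqrt{\bD_\infty}$.
\end{lemma}

\begin{proof}
The left-hand side is bounded, so we may assume that $d=\sqrt{\bD_\infty}$ is small. Let $\bar\mu=m/2\pi$. By Proposition \ref{prop:quant}, $\eps=\|\mu-\bar\mu\|_1$ is as small as we wish if $d$ and $b$ are small. Write $c=-\bar\mu z+\tilde c$, where $\tilde c=(G+\frac z{2\pi})*(\mu-\bar\mu)\geq-C$. The argument of \eqref{BM} gives $\int_\T e^{|\tilde c|/\eps}\D y\leq C$. Hence, uniformly in $z$,
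\begin{equation}\label{tc}
\|e^{\tilde c}\|_{L^2(\T)}\leq C\,,\qquad\|e^{\tilde c/2}-1\|_{L^2(\T)}\leq C\eps\,,\qquad\|e^{\tilde c}-1-\tilde c\|_{L^1(\T)}\leq C\eps^2.
\end{equation}
The Poincar\'e inequality for $e^{-\bar\mu z}\D x$ gives a constant $X\in[0,C]$ such that $\|v-X\|_{H^1(e^{-\bar\mu z}\D x)}\leq Cd$. In particular $\|v-X\|_4\leq Cd$. With \eqref{p1} we deduce that
\[\mu=X^2(1+\tilde c)+O(d+\eps^2)\quad\mbox{in }L^1(\Gamma)\,.\]
Taking the mean, we get $X^2=\bar\mu+O(d+\eps^2)$. Therefore $({\rm Id}-\bar\mu\,G*)(\mu-\bar\mu)=O(d+\eps^2)$. On $L^1(\Gamma)$, convolution with $G$ is compact, with eigenvalues $0$ and $1/j$, $j\geq1$. Since $\bar\mu$ is close to $M/2\pi\notin\N$, we obtain $\eps\leq C(d+\eps^2)$, and so $\eps\leq Cd$.

Next,
\[\sqrt p-\sqrt{\bar\mu}\,e^{-\bar\mu z/2}=e^{-\bar\mu z/2}\Big(e^{\tilde c/2}(v-X)+X(e^{\tilde c/2}-1)+X-\sqrt{\bar\mu}\Big)\,.\]
This is $O(d)$ in $L^2(\Omega)$, by \eqref{tc} and the embedding $H^1(\T)\subset L^\infty(\T)$ on each horizontal circle. It follows that $M-m=\delta(2\pi+O(d))$, that is $\bar\mu=\nu+O(d)$.
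\end{proof}

We now correct the free energy so that its source term becomes quadratic:
\[\bL=\int_\Omega n(\log p-c-1)+\int_\Gamma\mu\Big(\log\mu-\frac c2-1\Big)+\int_\Omega n_*c\,.\]

\begin{proposition}\label{prop:lyap}
For small $b$ and $\bJ<2C_0b$, we have $\bL'\leq-b\,\bD_\infty/C$.
\end{proposition}

\begin{proof}
We use \eqref{ident} with $\zeta(z/Z)$ and let $Z\to\infty$, which is allowed because $n$ decays exponentially. This gives
\[\bL'\leq-b\min(1,4/a)\,\bD_\infty+b\delta\int_\Gamma(\mu-p)\psi\,,\qquad\psi(y')=\int_\Omega(p-p_*)\,G(y-y',z)\D x\,.\]
The moment bound gives $\psi\geq-C$. With \eqref{lines} it also gives $\int_\Omega(p+p_*)G(y-y',z)^2\D x\leq C(1+\bD)$. By Lemma \ref{lem:loj}, $|\psi|\leq C\sqrt{\bD_\infty(1+\bD_\infty)}$. We bound $\int(\mu-p)\psi$ by $\|p-\mu\|_1\|\psi\|_\infty$ if $\bD_\infty\leq1$, and by $M\|\psi\|_\infty+C\|p\|_1$ otherwise. By \eqref{p1} it is at most $C\bD_\infty$ in both cases. This is absorbed for small $\delta$.
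\end{proof}

\subsection{Convergence of bounded solutions}

Every solution is admissible for large times, so by Proposition \ref{prop:dicho} it polarises or is bounded. Consider a bounded solution. Then $\bL$ is bounded below, because its first integral is at least $-\delta\int_\Omega e^c$. By Lemma \ref{lem:loj} and Proposition \ref{prop:lyap}, $\|\mu-\nu\|_1^2$ is integrable in time. As $\mu$ and $\partial_t\mu$ are bounded, $\mu(t)\to\nu$ in $L^2$.

Write $n=n_*(1+f)$, $\mu=\nu(1+h)$, $g=\nu\,G*h$ and $w=(f,h)$. Let $H$ be the subspace of $L^2(n_*\D x)\times L^2(\nu\D y)$ orthogonal to $(1,1)$. Let $V\subset H$ be defined by $\nabla f\in L^2(n_*\D x)$. The exponent in the definition of $\X$ exceeds $\nu/2$, so $w$ is an energy solution, in the triple $V\subset H\subset V'$, of
\begin{equation}\label{abs}
w'+Aw=\mathcal B(w)\,,
\end{equation}
where
\begin{align*}
\langle Aw,(\varphi,\chi)\rangle&=\int_\Omega n_*\nabla(f-g)\cdot\nabla\varphi+b\nu\int_\Gamma(f-h)(\varphi-\chi)\,,\\
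\langle\mathcal B(w),(\varphi,\chi)\rangle&=\int_\Omega n_*f\,\nabla g\cdot\nabla\varphi\,.
\end{align*}
Without the term in $g$, the form of $A$ is symmetric and coercive on $V$, by the Poincar\'e and trace inequalities. In terms of Fourier coefficients, $\int n_*|\nabla g|^2\leq C\sum_j|h_j|^2/(1+|j|)$. So $h\mapsto\nabla g$ is compact, and $\|\nabla g\|_{L^2(n_*)}\leq\eps\|h\|_2+C_\eps\|h\|_1$. By \eqref{riesz} and $H^1(\T)\subset L^\infty(\T)$, we also have the bilinear bound
\begin{equation}\label{bil}
\|f\,\nabla g\|_{L^2(n_*)}\leq C\|f\|_{H^1(n_*)}\|h\|_2\,.
\end{equation}
Therefore, with constants now depending on $b$,
\begin{equation}\label{energy}
\frac{\D}{\D t}\|w\|_H^2+\frac1C\|w\|_V^2\leq C\|h\|_1^2\qquad\mbox{as long as $\|h\|_2$ is small}\,.
\end{equation}
Hence $w(t)\to0$ in $H$. This proves the alternative in Theorem \ref{th:spont}. It also shows that $\bL(t)$ tends to the value $\bL_*$ of $\bL$ at the homogeneous state. So every bounded solution with $\bJ(T)<2C_0b$ satisfies
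\begin{equation}\label{tail}
\int_T^\infty\|h\|_1^2\D t\leq C\big(\bL(T)-\bL_*\big)\,.
\end{equation}

\subsection{Density of the polarising data}

\begin{lemma}
For small $b$, the operator $A$ has no spectrum on the imaginary axis.
\end{lemma}

\begin{proof}
For $\lambda\in i\R$, the map $A+\lambda:V\to V'$ is a compact perturbation of an isomorphism. So it suffices to prove injectivity. Let $(A+\lambda)w=0$. This identity also holds against the test pair $(1,1)$, hence against all pairs. In particular $\lambda h=b(f-h)$ on $\Gamma$. Set $U=f-g$, test with the conjugate of $(U,h-g)$, and take real parts. Since $\int_\Gamma h\bar g$ is real, division by $\delta$ gives
\[ E^2:=\int_\Omega p_*|\nabla U|^2+a\nu\|f-h\|_2^2=-{\rm Re}\int_\Omega p_*\lambda g\,\overline U\leq Cb\,E\,\|U\|_{L^2(p_*)}\,.\]
Here and below the constants do not depend on $b$. Let $U_0$ be the mean of $U$ for $p_*\D x$, and $h_0$ the mean of $h$. Since $g$ has mean zero on $\Gamma$, the Poincar\'e and trace inequalities give $|U_0-h_0|\leq CE$. The condition $w\in H$ reads $\delta(U_0-h_0)+\nu h_0=0$. So $|U_0|\leq CE$ and $\|U\|_{L^2(p_*)}\leq CE$. For small $b$ we get $E=0$ and $U=0$. Then $h=\nu\,G*h$ on $\Gamma$, and $w=0$ because $\nu\notin\N$.
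\end{proof}

We recall the resulting construction of the stable manifold (cf. \cite[Chapter 5]{Henry}). The operator $-A$ generates a hyperbolic analytic semigroup on $H$. Let $\Pi_s,\Pi_u$ be its stable and unstable projections, and let $\mathcal E=L^2(\R_+;V)\cap H^1(\R_+;V')$. Elements of $\mathcal E$ are continuous in $H$ and tend to $0$ at infinity. By the Lemma and G{\aa}rding's inequality, $(A+\lambda)^{-1}:V'\to V$ is bounded uniformly for $\lambda\in i\R$. Plancherel's theorem and hyperbolicity then show that $w\mapsto(w'+Aw,\Pi_sw(0))$ is an isomorphism from $\mathcal E$ onto $L^2(\R_+;V')\times\Pi_sH$. By \eqref{bil}, $\mathcal B$ is a bounded quadratic map from $\mathcal E$ to $L^2(\R_+;V')$. The analytic inverse function theorem provides an analytic map $\Psi$, defined near $0$ in $\Pi_sH$, with the following properties:
\begin{itemize}
\item[(a)] every solution of \eqref{abs} which is small in $\mathcal E$ satisfies $\Pi_uw(0)=\Psi(\Pi_sw(0))$;
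\item[(b)] every small $w(0)$ satisfying this relation generates a solution in $\mathcal E$.
\end{itemize}
The solution in (b) is the only energy solution with this datum, by \eqref{bil} and Gronwall's lemma.

\begin{proof}[End of the proof of Theorem \ref{th:spont}]
Let $M>2\pi$. Consider a segment of data in $\X_M$, parametrised by $s\in[0,1]$, whose end point $s=1$ polarises. The set $Z$ of parameters giving bounded solutions is closed by Theorem \ref{th:crit}, and $1\notin Z$. Suppose that $Z$ is infinite, and let $s_*<1$ be its largest accumulation point.

Given $\eta>0$, choose $T$ such that
\[\bJ(T)<2C_0b\,,\qquad\|w_s(T)\|_H<\eta\,,\qquad\bL(T)-\bL_*<\eta\]
for $s=s_*$. These inequalities persist for $s$ in an interval around $s_*$. For $s\in Z$ in this interval, \eqref{tail} and \eqref{energy} show by continuation that $w_s(T+\cdot)$ is small in $L^\infty(\R_+;H)\cap L^2(\R_+;V)$, provided $\eta$ is small. By \eqref{abs} it is then small in $\mathcal E$. By (a), the analytic function
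\[ s\mapsto\Pi_uw_s(T)-\Psi(\Pi_sw_s(T))\]
vanishes at these points, and so it vanishes identically near $s_*$. By (b), all parameters near $s_*$ belong to $Z$. This contradicts the choice of $s_*$, so $Z$ is finite.

Polarising data exist by Theorem \ref{th:crit}, and $\X_M$ is convex. They are therefore dense.
\end{proof}

\section{Conclusion}

For the two-dimensional model with exchange at the membrane, the prediction of \cite{HBPV} that the geometry of the filaments decides polarisation holds at the nonlinear level. The transversal drift never concentrates the markers. The potential drift can do so above the mass $2\pi$ and cannot below it. When detachment is slow it does so for generic data, at every supercritical mass outside $2\pi\N$. Since solutions are global, this comparison avoids the continuation after blow-up that obstructed it for the simplified model of \cite{CHMV}. With a small diffusion along the membrane we expect the Dirac masses to be replaced by narrow polar caps, and proving this is a natural next step.

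\end{document}
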